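\documentclass[12pt, a4paper, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\renewcommand{\theta}{\vartheta}
\newcommand{\lift}[1]{#1^{\uparrow}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Size}[1]{\lvert #1 \rvert}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\bl}{bl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
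\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The largest brace blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Caranti and Stefanello constructed brace blocks from bilinear maps
  and liftings of endomorphisms with abelian image. We remove the
  commutativity assumption from their theorem, and we determine, for
  every $n$, the exact maximum number of operations in a brace block on
  a set with $n$ elements. Equivalently, we find the maximum number of
  regular normal subgroups of a permutation group of degree $n$.

  For $n = p^{k}$ the maximum is $p^{m}$, where $m = \max_{d} d^{2}(k-d)$,
  and every block of this size comes from bilinear maps. For
  $n = 2p^{2}$, with $p \ge 5$, the extended construction attains the
  maximum, while no construction based on an abelian group of
  automorphisms does.
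\end{abstract}

\maketitle

\section{Introduction}

Building on work of Koch~\cite{Koc21, Koc22}, Caranti and
Stefanello considered in~\cite{CS} the following operations. Take a
group $(G, \cdot)$, a central subgroup $K$, and a subgroup $A \ge K$ with
$A/K$ abelian. To a homomorphism $\psi \colon G/K \to A/K$, with a
set-theoretic lifting $\lift{\psi} \colon G \to A$, and a bilinear map
$\alpha \colon G/K \times G/K \to K$, they attached the operation
\begin{equation}
  \label{eq:CS}
  (g, h) \mapsto
  g \cdot \lift{\psi}(g) \cdot h \cdot \lift{\psi}(g)^{-1} \cdot \alpha(g, h).
\end{equation}
Their main theorem states that these operations form a \emph{brace
block}: any two of them make $G$ into a skew brace.

Further constructions were given by Bardakov, Neshchadim and
Yadav~\cite{BNY} and by Koch~\cite{KocCC}. Stefanello and
Trappeniers~\cite[Section~6]{ST} characterised brace blocks by means of
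gamma functions, and derived a construction, based on an arbitrary
abelian group of automorphisms, which contains~\eqref{eq:CS}. These
results leave open how far any construction can go, that is, how large a
brace block can be. Koch~\cite{KocCC} exhibited a maximal block of $16$
operations on the quaternion group, Kohl~\cite{Koh} studied mutually
normalising regular subgroups of a fixed isomorphism type, and
Spaggiari~\cite{Spa} determined which regular subgroups of the holomorph
of a cyclic $p$-group normalise each other. We are not aware of a general
sharp bound.

In this paper we extend the theorem of Caranti and Stefanello, and we
answer this question for sets of every size.

In Theorem~\ref{thm:construction} we allow $A/K$ to be arbitrary. The
homomorphisms $\psi$ to be used are those which commute with conjugation
by $A$; if $A/K$ is abelian, all of them do. For non-abelian $A/K$ they
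include all retractions of $G/K$ onto $A/K$.

Write $\bl(n)$ for the largest number of distinct operations in a brace
block on a set with $n$ elements, and $v_{p}$ for the $p$-adic valuation.
Given a positive integer $c$ and a power $q > 1$ of a prime $p$, set
\begin{equation*}
  \theta_{c}(q) = \prod_{\substack{r \text{ prime}\\ r \mid q - 1}} r^{v_{r}(c)}
\end{equation*}
and
\begin{equation}
  \label{eq:omega}
  \omega_{c}(q)
  =
  \begin{cases}
    \max\{\theta_{c}(q),\ p^{v_{p}(c)^{2}}\} & \text{if $q = p$,}\\
    \max\{\theta_{c}(q),\ p + 1\} & \text{if $q = p^{2}$ and $\gcd(c, p - 1) > 1$,}\\
    \theta_{c}(q) & \text{otherwise.}
  \end{cases}
\end{equation}
Our main result, Theorem~\ref{thm:main}, is that for every $n$
\begin{equation*}
  \bl(n) = \max_{n = c\, q_{1} \cdots q_{k}} \omega_{c}(q_{1}) \cdots \omega_{c}(q_{k}),
\end{equation*}
where the $q_{i}$ are prime powers, not necessarily coprime. The maximum
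is attained by an explicit fibre product of blocks of three kinds, one
for each of the three quantities in~\eqref{eq:omega}. Most of the work is
in the upper bound, which depends on the classification of the finite
simple groups.

When $n$ is a prime power the classification is not needed, and we prove
more in Theorem~\ref{thm:p}: the blocks of maximum size are all of the
form~\eqref{eq:CS}, with $\psi$ trivial. For other $n$ the
non-commutative construction cannot be avoided. In
Example~\ref{ex:2p2} we show that $\bl(2p^{2}) = p + 1$ for primes
$p \ge 5$, whereas blocks arising from abelian groups of automorphisms
have at most $p$ operations.

Section~\ref{sec:prelim} fixes the notation. The constructions are in
Section~\ref{sec:construction}, and their optimality is proved in
Section~\ref{sec:optimal}. Section~\ref{sec:p} deals with prime powers,
and Section~\ref{sec:examples} with examples.

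\section{Preliminaries}
\label{sec:prelim}

\begin{definition}[\cite{GV, Koc22, CS}]
  Two group operations on a set $G$ form a \emph{skew brace}
  $(G, \cdot, \circ)$ if
  $g \circ (h \cdot k) = (g \circ h) \cdot g^{-1} \cdot (g \circ k)$ for
  all $g, h, k \in G$, the inverse being taken in $(G, \cdot)$. A
  \emph{brace block} on $G$ is a set of group operations, each ordered
  pair of which forms a skew brace.
\end{definition}

The operations of a brace block have a common identity $1$. Sending an
operation to its group of left translations is a bijection between the
group operations on $G$ with identity $1$ and the regular subgroups of
$\Perm(G)$. Under this bijection, brace blocks correspond to sets of
regular subgroups which normalise each other, that is, to cliques in the
normalising graph; see~\cite[Theorem~4.2]{GV} and~\cite[Section~7]{CS}.
Such subgroups are normal in their product. Hence $\bl(n)$ is both the
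clique number of the normalising graph on $n$ points and the maximum
number of regular normal subgroups of a permutation group of degree $n$.

We write $[x, y] = x y x^{-1} y^{-1}$, and $\iota(x)$ for the map
$y \mapsto x y x^{-1}$. For a finite group $P$, the smallest normal
subgroups with nilpotent quotient and with $p$-group quotient are
$\gamma_{\infty}(P)$ and $O^{p}(P)$. The fixed points of $P$ on a module
$M$ are denoted by $M^{P}$, and the rank of the Sylow $p$-subgroup of a
finite abelian group $B$ by $\rk_{p}(B)$.

Suppose that $P$ acts on a finite group $C$ and on a finite abelian group
$M$. Left exactness gives, for the groups of equivariant homomorphisms,
\begin{equation}
  \label{eq:exact}
  \Size{\Hom_{P}(C, M)} \le \prod_{M'} \Size{\Hom_{P}(M', M)},
\end{equation}
where $M'$ runs over the factors of any $P$-invariant normal series of
$C$. In particular, if $Q$ is abelian of order $c$, then
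\begin{equation}
  \label{eq:hom}
  \Size{\Hom(Q, B)} \le \prod_{p} p^{v_{p}(c) \rk_{p}(B)},
  \qquad
  \Size{\Hom(Q, \F_{q}^{*})} \le \theta_{c}(q),
\end{equation}
with equality when the Sylow subgroups of $Q$ are elementary abelian.

We put $\omega_{c}(1) = 1$. Note that $\omega_{c}(q) \le \omega_{c'}(q)$
whenever $c$ divides $c'$.

\section{The main construction}
\label{sec:construction}

Our starting point is a form of the criterion of~\cite[Section~6]{ST};
for $H = \Aut(G)$ compare~\cite[Theorem~5.2]{CDV}. We include the short
proof.

\begin{proposition}
  \label{pro:equivariant}
  Let $(G, \cdot)$ be a group, and let $H \le \Aut(G)$ act on itself by
  conjugation. The operations
  \begin{equation*}
    g \circ_{f} h = g \cdot f(g)^{-1}(h), \qquad f \in \Hom_{H}(G, H),
  \end{equation*}
  are distinct, and form a brace block.
\end{proposition}

\begin{proof}
  Let $\lambda$ be the left regular representation of $G$. As $f$ is
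  equivariant, $\lambda(g) \eta \mapsto f(g) \eta$ is a homomorphism
  $\lambda(G) \rtimes H \to H$. Its kernel
  $\{\lambda(g) f(g)^{-1} : g \in G\}$ is a regular normal subgroup of
  $\lambda(G) \rtimes H$, with associated operation $\circ_{f}$. Clearly
  $\circ_{f}$ determines $f$.
\end{proof}

Now let $K \le A \le G$ with $K \le Z(G)$. Nothing is assumed about
$A/K$. Let $\mathcal{A}$ be the set of homomorphisms
$\psi \colon G/K \to A/K$ which commute with conjugation by the elements
of $A$. Let $\mathcal{B}$ be the set of bilinear maps
$G/K \times G/K \to K$, regarded as maps on $G \times G$.

\begin{theorem}
  \label{thm:construction}
  The operations
  \begin{equation*}
    g \circ_{\psi, \alpha} h
    =
    g \cdot \lift{\psi}(g)^{-1} \cdot h \cdot \lift{\psi}(g) \cdot \alpha(g, h),
    \qquad (\psi, \alpha) \in \mathcal{A} \times \mathcal{B},
  \end{equation*}
  do not depend on the liftings $\lift{\psi}$, and form a brace block.
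\end{theorem}

If $A/K$ is abelian, then $\mathcal{A} = \Hom(G/K, A/K)$, and replacing
$\psi$ by $-\psi$ gives the main theorem of~\cite{CS}.

\begin{proof}
  For $\chi \in \Hom(G/K, K)$, put $\zeta_{\chi}(x) = x \cdot \chi(xK)$.
  The map $\chi \mapsto \zeta_{\chi}$ is a homomorphism into $\Aut(G)$,
  whose image $C$ commutes with the inner automorphisms. So $C$ is
  central in the group $H = \iota(A) C$. As $\iota$ is trivial on $K$,
  \begin{equation*}
    f(g) = \iota(\lift{\psi}(g))\, \zeta_{\alpha(g, -)}^{-1}
  \end{equation*}
  defines a homomorphism $G \to H$, independent of the lifting. It is
  $C$-equivariant because it is trivial on $K$. It is
  $\iota(A)$-equivariant because $\psi \in \mathcal{A}$ and
  $\alpha(g, -)$ depends only on the conjugacy class of $g$. Since
  $\circ_{f} = \circ_{\psi, \alpha}$, Proposition~\ref{pro:equivariant}
  applies.
\end{proof}

Large blocks are obtained by gluing small ones along a common quotient.

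\begin{proposition}
  \label{pro:lower}
  If $n = c\, q_{1} \cdots q_{k}$, where the $q_{i}$ are prime powers,
  then there is a brace block with
  $\omega_{c}(q_{1}) \cdots \omega_{c}(q_{k})$ operations on a set with
  $n$ elements.
\end{proposition}

\begin{proof}
  Let $Q$ be the abelian group of order $c$ with elementary abelian Sylow
  subgroups. For a power $q$ of a prime $p$, we give three blocks on sets
  $V \times Q$, with $\Size{V} = q$. In each of them, the projection onto
  $Q$ is a homomorphism for every operation.

  (a) Apply Proposition~\ref{pro:equivariant} to $G = \F_{q} \times Q$,
  with $H = \F_{q}^{*}$ acting on the first factor. The homomorphisms
  $Q \to H$ yield $\theta_{c}(q)$ operations.

  (b) Let $q = p$. Apply Theorem~\ref{thm:construction} to
  $G = \F_{p} \times Q$, with $A = K = \F_{p}$. The bilinear maps yield
  $p^{v_{p}(c)^{2}}$ operations.

  (c) Let $q = p^{2}$ and $\gcd(c, p - 1) > 1$. Let $Q$ act on
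  $V = \F_{p}^{2}$ by scalars, through a non-trivial homomorphism
  $Q \to \F_{p}^{*}$, and fix a line $U \le V$. Apply
  Theorem~\ref{thm:construction} to $G = V \rtimes Q$, with $K = 1$ and
  $A = U \rtimes Q$. Each of the $p$ linear projections $\pi$ of $V$ onto
  $U$ gives a retraction $(v, x) \mapsto (\pi(v), x)$ of $G$ onto $A$,
  and retractions lie in $\mathcal{A}$. So does the trivial map. The
  resulting $p + 1$ operations are distinct, as $\iota$ is injective on
  $V$.

  Thus for each $i$ we have a block of $\omega_{c}(q_{i})$ operations on
  a set $G_{i} = V_{i} \times Q$, with $\Size{V_{i}} = q_{i}$. Choosing
  an operation independently in each coordinate gives a brace block on
  $\prod G_{i}$. The tuples whose entries all have the same image in $Q$
  form a subset with $n$ elements, which is a subgroup for each of these
  operations. It projects onto every $G_{i}$, so the operations remain
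  distinct on it. (If $k = 0$, take the group $Q$.)
\end{proof}

\section{Optimality of the construction}
\label{sec:optimal}

\begin{theorem}
  \label{thm:main}
  For every positive integer $n$ we have
  \begin{equation*}
    \bl(n) = \max\, \omega_{c}(q_{1}) \cdots \omega_{c}(q_{k}),
  \end{equation*}
  the maximum being taken over all factorisations
  $n = c\, q_{1} \cdots q_{k}$ in which $c \ge 1$, $k \ge 0$, and the
  $q_{i}$ are prime powers.
\end{theorem}

In view of Proposition~\ref{pro:lower}, we have to extract a suitable
factorisation of $n$ from an arbitrary block. We first introduce the
objects involved and prove five lemmas.

\subsection{The setting}
\label{ss:setting}

Let $\cN$ be a non-empty set of regular subgroups of $\Perm(G)$ which
normalise each other, where $\Size{G} = n$. Let $P$ be their product, and
let $H$ be the stabiliser of $1$ in $P$. For $N \in \cN$ we have
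$P = N \rtimes H$, with $H$ acting faithfully on $N$. Let
$\pi_{N} \colon P \to H$ be the retraction with kernel $N$. Put
\begin{equation*}
  D = \bigcap_{N \in \cN} N,
  \qquad
  Q = P / H [P, P],
  \qquad
  c = \Size{Q}.
\end{equation*}
Since $H [P, P] = [N, P] H$ and $[N, P] = [N, N][N, H]$, we have
$N / [N, P] \cong Q$. So every $H$-invariant homomorphism from $N$ to an
abelian group factors through $Q$.

Let $Z$ be the hypercentre of $H$, and let
\begin{equation*}
  Y = \{ h \in H : [h, P] \le D \}.
\end{equation*}
As $D \cap H = 1$, the subgroup $Y$ is central in $H$.

Put $X = \gamma_{\infty}(P) D$, and call $N, N' \in \cN$
\emph{equivalent} if $N \cap X = N' \cap X$. Fix $N_{0}$ in an
equivalence class of largest size, and put $D_{0} = D \cap [N_{0}, P]$.

Unless otherwise stated, chief factors are chief factors of $P$, taken up
to $P$-isomorphism and counted with their Jordan--H\"older
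multiplicities. Those in $N_{0} / [N_{0}, P]$ and in $D / D_{0}$ are
central. Let $W$ be the direct product of the non-abelian chief factors
in $D_{0}$. For a prime $p$ we use the following notation, in which the
dependence of the integers on $p$ is understood.
\begin{itemize}
\item $d = v_{p}(c)$.
\item $e'$ and $e''$ are the numbers of central chief factors of order
  $p$ in $[N_{0}, P] / D_{0}$ and in $D_{0}$, and $e = e' + e''$.
\item $s$ is the $p$-adic valuation of the product of the orders of the
  non-central chief factors in $N_{0} / D$, or equivalently in
  $N_{0} / D_{0}$.
\item $V_{p}$ is the direct sum of the non-central chief factors in
  $D_{0}$ which are $p$-groups.
\end{itemize}
Then
\begin{equation}
  \label{eq:budget}
  v_{p}(n) = d + e + s + \dim V_{p} + v_{p}(\Size{W}).
\end{equation}

\subsection{The number of classes}

\begin{lemma}
  \label{lem:classes}
  The number of equivalence classes is at most $\prod_{p} \kappa_{p}$,
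  for integers $\kappa_{p} \le p^{s^{2}}$ each of which satisfies one of
  the following:
  \begin{enumerate}
  \item $\kappa_{p} \le \omega_{c}(p^{s})$;
  \item $s \ge 2$ and $\kappa_{p} \le p^{(s - 1)^{2}}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We only use that the members of $\cN$ are normal complements to $H$
  which generate $P$. So we may factor out $D$, and assume that $D = 1$
  and $X = \gamma_{\infty}(P)$.

  \emph{Types.} For a chief factor $M$ of $H$, let $M_{N}$ denote $M$
  with $P$ acting through $\pi_{N}$. The chief factors in $P/N$ are these
  $M_{N}$, and $M_{N}$ restricts to $M$ as an $H$-group.

  Suppose that $M$ is non-central, and that it has multiplicity $b$ in
  $H$, up to $H$-isomorphism. Let $\tau_{1}, \dots, \tau_{\ell}$ be the
  $P$-isomorphism types of the $M_{N}$, for $N \in \cN$. As $N$
  centralises $M_{N}$ while $P$ does not, $\ell \ge 2$. The multiplicity
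  of $\tau_{k}$ in $P/N$ is $b$ if $M_{N}$ has type $\tau_{k}$, and is
  $0$ otherwise. So its multiplicity in $P$ is $b + y_{k}$ for some
  $y_{k} \ge 0$, and its multiplicity in $N$ is $y_{k}$ whenever $M_{N}$
  has type $\tau_{k}$. Moreover, $N_{0}$ has exactly
  \begin{equation}
    \label{eq:a}
    a = (\ell - 1) b + y_{1} + \dots + y_{\ell}
  \end{equation}
  chief factors of types $\tau_{1}, \dots, \tau_{\ell}$. They are
  non-central, and non-isomorphic $M$ account for different factors. Put
  \begin{equation*}
    \kappa_{M}
    =
    \begin{cases}
      \sum_{k = 1}^{\ell} \Size{M}^{b y_{k}} & \text{if $M$ is abelian,}\\
      \ell & \text{otherwise.}
    \end{cases}
  \end{equation*}

  \emph{Counting.} We claim that there are at most
  $\prod_{M} \kappa_{M}$ classes, where $M$ runs over the non-central
  chief factors of $H$ up to $H$-isomorphism.

  Let $L = \gamma_{\infty}(H)$, so that $L \le X$ and $\pi_{N}(X) = L$.
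  Let $L = L_{0} > L_{1} > \dots > L_{l} = 1$ be part of a chief series
  of $H$, and consider the normal subgroups
  \begin{equation*}
    X_{i}(N) = X \cap \pi_{N}^{-1}(L_{i}) = (N \cap X) L_{i}
  \end{equation*}
  of $P$. They descend from $X$ to $N \cap X$. Prescribe the type of
  $M_{N}$ for every non-central $M$, and consider only the $N$ with these
  types. Put $M = L_{i} / L_{i + 1}$. Given $R = X_{i}(N)$, we count the
  possible subgroups $X_{i + 1}(N')$ with $X_{i}(N') = R$. Note that
  $\pi_{N'}$ induces an isomorphism $R / X_{i + 1}(N') \cong M_{N'}$.

  If $M$ is non-abelian, then $X_{i + 1}(N')$ is the centraliser of
  $M_{N'}$ in $R$, which is determined by the type.

  Let $M$ be abelian and non-central, with prescribed type $\tau_{k}$. A
  $P$-isomorphism $M_{N'} \to M_{N}$ is an $H$-automorphism of $M$, hence
  a $P$-automorphism of $M_{N}$. Therefore $M_{N'} = M_{N}$. So
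  $\pi_{N'}$ induces a $P$-homomorphism $R \to M_{N}$ with kernel
  $X_{i + 1}(N')$, which is the natural map on $L_{i}$. It is determined
  by its restriction to $N \cap X$. By~\eqref{eq:exact}, there are at
  most $\Size{M}^{y_{k}}$ possibilities.

  Let $M$ be central, and put $I = X_{i + 1}(N) \cap X_{i + 1}(N')$. In
  $\bar{P} = P / I$ the subgroup $\bar{R}$ is central, and
  $\bar{X} = \bar{R} \bar{L}$. The normaliser $J$ of $\bar{L}$ in
  $\bar{P}$ thus contains $\bar{X} \bar{H}$, and $J / \bar{L}$ is
  central-by-nilpotent, hence nilpotent. Since
  $\bar{L} = \gamma_{\infty}(\bar{H})$, we get
  $\bar{L} = \gamma_{\infty}(J)$, and so $J$ is self-normalising. As
  $\bar{P} / \bar{X}$ is nilpotent, $J = \bar{P}$, and therefore
  $X = I L$. Dedekind's law now gives $X_{i + 1}(N) = I L_{i + 1} = I$,
  and likewise $X_{i + 1}(N') = I$. So there is only one possibility.

  Multiplying over $i$ and summing over the prescribed types proves the
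  claim.

  \emph{Estimates.} Assign an abelian $M$ to the prime dividing its
  order, and a non-abelian $M$ to the prime $2$; in the latter case $4$
  divides $\Size{M}$. Let $\kappa_{p}$ be the product of the $\kappa_{M}$
  over the $M$ assigned to $p$. The numbers $s_{M} = a\, v_{p}(\Size{M})$
  have sum at most $s$.

  If $M$ is abelian, then~\eqref{eq:a} and
  $\ell \le \Size{M}^{\ell - 1}$ give
  \begin{equation*}
    \log_{\Size{M}} \kappa_{M}
    \le \ell - 1 + b (a - (\ell - 1) b)
    \le 1 + b (a - b)
    \le 1 + \lfloor a^{2} / 4 \rfloor
    \le a (a + 3) / 4.
  \end{equation*}
  If $M$ is non-abelian, then $\kappa_{M} \le a + 1 \le 2^{a}$. In both
  cases $\kappa_{M}$ is bounded by a power of $p$ whose exponent is an
  integer not exceeding $s_{M} (s + 3) / 4$. Hence
  $\kappa_{p} \le p^{\lfloor s (s + 3) / 4 \rfloor} \le p^{s^{2}}$. This
  also gives (1) for $s = 0$, and (2) for $s \ge 3$.

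  Let $s \in \{1, 2\}$. By~\eqref{eq:a}, $\kappa_{M} = 2$ if $a = 1$, and
  $\kappa_{M} \le \Size{M} + 1$ if $a = 2$. Suppose that some $M$ has
  order $p$. Then $\tau_{1}$ and $\tau_{2}$ are distinct characters
  $P \to \F_{p}^{*}$ which agree on $H$. Their quotient is a non-trivial
  character of $Q$, so $\gcd(c, p - 1) > 1$, and in particular $p \ge 3$.
  Thus $\kappa_{p} = 2 \le \theta_{c}(p)$ if $s = 1$, and
  $\kappa_{p} \le \max\{4, p + 1\} = p + 1$ if $s = 2$, so (1) holds. If
  no $M$ has order $p$, then either $\kappa_{p} = 1$ and (1) holds, or
  $s = 2$, $\kappa_{p} = 2$ and (2) holds.
\end{proof}

\subsection{The size of a class}

Fix a prime $p$, and choose $x_{1}, \dots, x_{d} \in N_{0}$ whose images
generate the Sylow $p$-subgroup of $Q$.

\begin{lemma}
  \label{lem:generation}
  If a subgroup $C \le P$ contains $x_{1}, \dots, x_{d}$, and
  $\pi_{N}(C) \le C$ for all $N \in \cN$, then $P = C\, O^{p}(P)$.
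\end{lemma}

\begin{proof}
  Otherwise some non-zero homomorphism $\chi \colon P \to \F_{p}$
  vanishes on $C$. For $N \in \cN$, the homomorphism
  $\chi - \chi \pi_{N}$ vanishes on $H$ and on the $x_{i}$, so it is
  zero. Hence $\chi$ vanishes on every $N$, and so on $P$, a
  contradiction.
\end{proof}

\begin{lemma}
  \label{lem:size}
  The class of $N_{0}$ has at most
  $\Size{\Hom(Q, Y)} \prod_{p} p^{d^{2} e'}$ members.
\end{lemma}

\begin{proof}
  A member $N$ is determined by the restriction $f$ of $\pi_{N}$ to
  $N_{0}$, which is $H$-equivariant and trivial on $N_{0} \cap X$. As $H$
  acts nilpotently on $N_{0} / (N_{0} \cap X)$, we have
  $f(N_{0}) \le Z$.

  Take normal subgroups $Y = Z_{0} < Z_{1} < \dots < Z_{l} = Z$ of $H$
  with central factors of prime order. If two equivariant homomorphisms
  $N_{0} \to Z / Z_{i}$ agree modulo $Z_{i + 1}$, then their quotient is
  an $H$-invariant homomorphism to $Z_{i + 1} / Z_{i}$, and so factors
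  through $Q$. The same applies to two equivariant homomorphisms
  $N_{0} \to Z$ which agree modulo $Y$. So the number of $f$ is at most
  \begin{equation*}
    \Size{\Hom(Q, Y)} \prod_{p} p^{d\, v_{p}(\Size{Z : Y})},
  \end{equation*}
  and it remains to show that $v_{p}(\Size{Z : Y}) \le d e'$.

  Let $S$ be the Sylow $p$-subgroup of $Z$, and put
  $U = \bigcap_{N} \pi_{N}^{-1}(S)$. This is a normal subgroup of $P$
  containing $S$ and $D$, and $U / D$ is a $p$-group. Since
  $\pi_{N}(O^{p}(P)) = O^{p}(H)$ centralises $S$, we have
  $[U, O^{p}(P)] \le D$. So all chief factors in $U / D$ are central, and
  $U_{0} = U \cap [N_{0}, P]$ satisfies
  $\Size{U_{0} : D_{0}} \le p^{e'}$.

  The $S$-conjugates of $x_{i}$ lie in $U_{0} x_{i}$. Hence the
  stabiliser of $(x_{1} D_{0}, \dots, x_{d} D_{0})$ has index at most
  $p^{d e'}$ in $S$. If $h$ is in this stabiliser, then the subgroup
  $C = \{ x \in P : [h, x] \in D \}$ contains the $x_{i}$ and $O^{p}(P)$.
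  It is mapped into itself by each $\pi_{N}$, since $\pi_{N}(h) = h$ and
  $\pi_{N}(D) = 1$. Lemma~\ref{lem:generation} gives $C = P$, that is,
  $h \in Y$.
\end{proof}

\subsection{The abelian group \texorpdfstring{$Y$}{Y}}

We need the following consequences of the classification;
see~\cite[Tables~1, 5 and~6]{Atlas} and~\cite[Sections~2.2, 2.5
and~4.9]{GLS}. Let $S$ be a finite non-abelian simple group.
\begin{itemize}
\item $S$ is generated by two elements~\cite{AG}. Its order is divisible
  by $4$, and by $8$ unless $S$ is a group $\PSL_{2}(x)$.
\item If $S$ is alternating, sporadic, or the Tits group, then
  $\Size{\Out(S)}$ divides $4$.
\item Otherwise $S$ is of Lie type, with field parameter $x = r^{f}$, $r$
  prime. Then $v_{r}(\Size{S})$ is a multiple of $f$, equal to $f$ only
  for $\PSL_{2}(x)$. The group $\Out(S)$ has a series with three factors.
  The diagonal factor is cyclic or a four-group, of order prime to $r$.
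  The field factor is cyclic of order $f$ or $2f$, or $3f$ in type
  ${}^{3}D_{4}$. The graph factor has order at most $2$, or is
  $\mathrm{Sym}(3)$ in type $D_{4}$. For $\PSL_{2}(x)$ the three orders
  are $\gcd(2, r - 1)$, $f$ and $1$.
\item If a subgroup of $\Aut(S)$ has order $h > 1$ prime to $\Size{S}$,
  then $S$ is of Lie type and the subgroup is conjugate to a group of
  field automorphisms. So it is cyclic, $h$ divides $f$, and its
  centraliser $C$ in $S$ has $v_{r}(\Size{C}) = v_{r}(\Size{S}) / h$.
\end{itemize}

We also use that \emph{if a prime $p$ divides both $\Size{S}$ and
$\Size{\Out(S)}$, then $p^{2}$ divides $\Size{S}$}. This is clear for
$p = 2$. It is immediate from the order formulae if $p$ is odd and divides
the order of the diagonal factor, or if $p = 3$ in types $D_{4}$ and
${}^{3}D_{4}$. In the remaining case $p$ divides $f$. If $p = r$ we are
done. If not, then $x^{p - 1} \equiv 1 \pmod{p^{2}}$, so any factor
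$x^{i} \pm 1$ of the order formula which is divisible by $p$ is divisible
by $p^{2}$. For $p \ne 3$ the same holds for the factor
$(x^{12} - 1)/(x^{4} - 1)$ in type ${}^{3}D_{4}$.

\begin{lemma}
  \label{lem:simple}
  Let $W$ be a finite direct product of finite non-abelian simple groups,
  and let $B \le \Aut(W)$ be abelian. There is a factorisation
  $\Size{W} = z\, q_{1} \cdots q_{k}$, with prime powers $q_{i} > 1$,
  such that every prime divisor of $\Size{W}$ divides $z$, and for all
  primes $p$
  \begin{equation*}
    \rk_{p}(B) \le v_{p}(z)^{2} + \Size{\{ i : p \mid q_{i} - 1 \}}.
  \end{equation*}
\end{lemma}

\begin{proof}
  Suppose first that $W = S$ is simple. Let $B^{*}$ be the largest
  subgroup of $B$ of order prime to $\Size{S}$, and put
  $h = \Size{B^{*}}$. If $h = 1$, take $z = \Size{S}$. Otherwise take as
  the $q_{i}$ the numbers $r^{p - 1}$, for the primes $p$ dividing $h$.
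  With $a = v_{r}(\Size{S})$, which is a multiple of $h$, we have
  \begin{equation*}
    a - \sum_{p \mid h} (p - 1) \ge a - (h - 1) \ge a / h.
  \end{equation*}
  So $z = \Size{S} / \prod q_{i}$ is an integer, with
  $v_{r}(z) \ge a / h$. Since $B^{*}$ is cyclic and $p$ divides
  $r^{p - 1} - 1$, the required inequality holds for the primes not
  dividing $\Size{S}$.

  Let $p$ divide $\Size{S}$, and put $v = v_{p}(z) \ge 1$. As $B \cap S$
  centralises $B^{*}$, we have $\rk_{p}(B \cap S) \le v$. So it suffices
  to show that the $p$-rank $\rho$ of the image of $B$ in $\Out(S)$ is at
  most $v^{2} - v$. We always have $\rho \le 4$, which settles $v \ge 3$.
  We have $\rho \le 2$ if $p$ is odd, if $p = r$, or if
  $v_{2}(\Size{S}) = 2$, which settles $v = 2$. Let $v = 1$. If
  $v_{p}(\Size{S}) = 1$, then $\rho = 0$ as noted above. Otherwise
  $p = r$ and $a = f = h$. Then $S = \PSL_{2}(r^{h})$, and
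  $\Size{\Out(S)} = \gcd(2, r - 1) h$ is prime to $r$.

  In general, $B$ embeds in the product of the groups it induces on the
  products of the simple factors in each of its orbits. The desired
  factorisations can be multiplied, so we may assume that $B$ is
  transitive on the factors of $W = S^{m}$. The stabiliser of a factor has
  index $m$, and is faithful on that factor because $B$ is abelian. Take
  the factorisation of $\Size{S}$ given by this stabiliser. Write
  $m = p_{1} \cdots p_{l}$ as a product of primes. Since
  $\sum (p_{i} - 1) \le m - 1$, the number $\prod 2^{p_{i} - 1}$ divides
  $\Size{S}^{m - 1}$. Add $2^{p_{i} - 1}$ to the list of prime powers for
  each odd $p_{i}$, and absorb the rest of $\Size{S}^{m - 1}$ into $z$.
  For every $p$, this increases the right-hand side of the inequality by
  at least $v_{p}(m)$, as needed.
\end{proof}

We return to the setting of Subsection~\ref{ss:setting}.

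\begin{lemma}
  \label{lem:Y}
  There are a list $\cQ$ of prime powers and, for each prime $p$, an
  integer $j \ge s$, such that
  \begin{equation*}
    n = \prod_{p} p^{d + e + j} \prod_{q \in \cQ} q
    \quad\text{and}\quad
    \Size{\Hom(Q, Y)}
    \le
    \prod_{p} p^{d^{2} e'' + d (j^{2} - s^{2})} \prod_{q \in \cQ} \theta_{c}(q).
  \end{equation*}
\end{lemma}

\begin{proof}
  The abelian group $Y$ acts faithfully on $N_{0}$, and trivially on
  $N_{0} / D_{0}$. Hence $Y_{0} = C_{Y}(W)$ centralises all non-abelian
  chief factors in $N_{0}$. Apply Lemma~\ref{lem:simple} to $Y / Y_{0}$,
  put the resulting $q_{i}$ in $\cQ$, and write $w = v_{p}(z)$.
  By~\eqref{eq:hom},
  \begin{equation}
    \label{eq:top}
    \Size{\Hom(Q, Y / Y_{0})} \le \prod_{p} p^{d w^{2}} \prod_{i} \theta_{c}(q_{i}).
  \end{equation}

  For a prime $p$, let $T$ be the Hall $p'$-subgroup of $Y_{0}$, and put
  $t = \dim V_{p}^{T}$. Let the distinct non-trivial irreducible
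  constituents of the $\F_{p} T$-module $V_{p}$ have dimensions $m_{\nu}$
  and multiplicities $k_{\nu}$. On each of them $T$ acts through the
  multiplicative group of its endomorphism field $\F_{p^{m_{\nu}}}$. Add
  the numbers $p^{m_{\nu}}$ to $\cQ$, and put
  \begin{equation*}
    u = t + \sum_{\nu} m_{\nu} (k_{\nu} - 1), \qquad j = s + u + w.
  \end{equation*}
  The stated factorisation of $n$ follows from~\eqref{eq:budget}.

  Let $B_{p}$ be the group of $p$-elements of $Y_{0}$ which centralise
  $V_{r}$ for all primes $r \ne p$, and let $B = \prod B_{p}$. Letting the
  $p'$-part of an element act on $V_{p}$, for each $p$, embeds
  $Y_{0} / B$ in $\prod_{p, \nu} \F_{p^{m_{\nu}}}^{*}$. So
  \begin{equation}
    \label{eq:middle}
    \Size{\Hom(Q, Y_{0} / B)} \le \prod_{p, \nu} \theta_{c}(p^{m_{\nu}}).
  \end{equation}
  We shall prove that
  \begin{equation}
    \label{eq:bottom}
    \log_{p} \Size{B_{p}} \le d e'' + u^{2} + u (2 s + w).
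  \end{equation}
  The lemma follows from~\eqref{eq:top}, \eqref{eq:middle}
  and~\eqref{eq:bottom}, because $\Hom(Q, -)$ is left exact,
  $\Size{\Hom(Q, B_{p})} \le \Size{B_{p}}^{d}$, and
  $u^{2} + u (2 s + w) + w^{2} \le j^{2} - s^{2}$.

  Let $D_{0} > D_{1} > \dots > D_{l} = 1$ be part of a chief series of
  $P$, put $M_{i} = D_{i} / D_{i + 1}$, and let $B^{(i)}$ be the
  centraliser of $N_{0} / D_{i}$ in $B_{p}$. Thus $B^{(0)} = B_{p}$ and
  $B^{(l)} = 1$. Fix $i$, and write $M = M_{i}$. If $y \in B^{(i)}$
  centralises $M$, then $\delta_{y}(x) = [y, x] D_{i + 1}$ defines a
  $1$-cocycle $N_{0} / D_{i} \to Z(M)$. It is $H$-equivariant, as $y$ is
  central in $H$. The map $y \mapsto \delta_{y}$ is a homomorphism with
  kernel $B^{(i + 1)}$. Therefore
  \begin{equation*}
    \Size{B^{(i)} : B^{(i + 1)}} = \Size{\Gamma_{i}} \cdot \Size{\Delta_{i}},
  \end{equation*}
  where $\Gamma_{i}$ is the $p$-group induced by $B^{(i)}$ on $M$, which
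  commutes with $T$, and $\Delta_{i}$ is a $p$-group of $H$-equivariant
  cocycles.

  If $M$ is not a $p$-group, then both are trivial. If $M$ is central of
  order $p$, then $\Gamma_{i} = 1$ and $\Delta_{i} \le \Hom(Q, M)$. These
  factors contribute at most $d e''$ to~\eqref{eq:bottom}.

  Now let $M$ be a non-central $p$-group, written additively, and put
  $C = C_{N_{0}}(M)$. The restriction to $C / D_{i}$ of a cocycle is an
  $N_{0}$-equivariant homomorphism, so restriction maps $\Delta_{i}$ to
  $\Hom_{P}(C / D_{i}, M)$. Apply~\eqref{eq:exact}. Only non-central chief
  factors which are $p$-groups contribute. Those in $N_{0} / D_{0}$ are
  centralised by $T$, and have total dimension at most $s$. So the image
  of $\Delta_{i}$ has order at most
  \begin{equation}
    \label{eq:image}
    \Size{M^{T}}^{s} \prod_{k < i} \Size{\Hom_{T}(M_{k}, M)},
  \end{equation}
  where the product is over those $M_{k}$ which are non-central
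  $p$-groups.

  We claim that the kernel of this restriction has order at most
  \begin{equation}
    \label{eq:kernel}
    \Size{M^{T}}^{1 + s + w}.
  \end{equation}
  It consists of $T$-equivariant cocycles on $N_{0} / C$. We may assume
  that $C \ne N_{0}$, and take a minimal normal subgroup $E$ of $P / C$
  inside $N_{0} / C$. Then $M^{E} = 0$ by irreducibility, so $E$ is not a
  $p$-group. A cocycle which vanishes on a normal subgroup takes values
  in the fixed points of that subgroup, so our cocycles are determined by
  their restrictions to $E$. If $p$ does not divide $\Size{E}$, each
  restriction is $x \mapsto x m - m$ for a unique $m \in M$, and
  equivariance forces $m \in M^{T}$. If $p$ divides $\Size{E}$, then $E$
  is non-abelian. Hence $s + w \ge 1$, and $T$ centralises $E$. The
  restrictions therefore take values in $M^{T}$, which is a semisimple
  $E$-module by Clifford's theorem. On each irreducible summand $M'$ of
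  it, some simple factor of $E$ has no non-zero fixed points. A cocycle
  $E \to M'$ is determined by its values on two generators of that factor.
  So there are at most $\Size{M^{T}}^{2}$ cocycles, and the claim is
  proved.

  We now multiply over the summands $M_{i}$ of $V_{p}$. The product of
  the numbers $\Size{\Gamma_{i}}$ and $\Size{\Hom_{T}(M_{k}, M_{i})}$,
  for $k < i$, is the order of a block triangular $p$-subgroup of
  \begin{equation*}
    \Aut_{T}(V_{p}) \cong \GL_{t}(p) \times \prod_{\nu} \GL_{k_{\nu}}(p^{m_{\nu}}).
  \end{equation*}
  Also $\prod \Size{M_{i}^{T}} = p^{t}$. From~\eqref{eq:image}
  and~\eqref{eq:kernel} we get
  \begin{equation*}
    \log_{p} \Size{B_{p}}
    \le
    d e'' + \binom{t}{2} + \sum_{\nu} m_{\nu} \binom{k_{\nu}}{2} + t (1 + 2 s + w).
  \end{equation*}
  As $\binom{t}{2} + t \le t^{2}$ and
  $\binom{k_{\nu}}{2} \le (k_{\nu} - 1)^{2}$, this
  gives~\eqref{eq:bottom}.
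\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The lower bound is Proposition~\ref{pro:lower}. For the upper bound,
  Lemmas~\ref{lem:classes}, \ref{lem:size} and~\ref{lem:Y} give
  \begin{equation*}
    \Size{\cN} \le \prod_{p} F_{p} \prod_{q \in \cQ} \theta_{c}(q),
    \qquad
    F_{p} = \kappa_{p}\, p^{d^{2} e + d (j^{2} - s^{2})}.
  \end{equation*}
  For each $p$, we write $p^{d + e + j}$ as $p^{d'}$ times the product of
  a list $\cQ_{p}$ of powers of $p$, with $d' \ge d$.

  If $d \ge 1$, let $d' = \max\{d, j\}$, and let $\cQ_{p}$ consist of
  $e + \min\{d, j\}$ copies of $p$. Since $\kappa_{p} \le p^{d s^{2}}$, we
  have
  \begin{equation*}
    \log_{p} F_{p} \le d^{2} e + d j^{2} \le (d')^{2} (e + \min\{d, j\}).
  \end{equation*}

  If $d = 0$, then $F_{p} = \kappa_{p}$. In case (1) of
  Lemma~\ref{lem:classes}, let $d' = e + j - s$, and let $\cQ_{p}$
  consist of $p^{s}$, or be empty if $s = 0$. In case (2), let
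  $d' = e + j - 1$, and let $\cQ_{p}$ consist of $p$. Here
  $d' \ge s - 1$, so $F_{p} \le p^{(d')^{2}}$.

  The integer $c' = \prod p^{d'}$ is a multiple of $c$, so in every case
  $F_{p} \le \prod_{q \in \cQ_{p}} \omega_{c'}(q)$. If
  $q_{1}, \dots, q_{k}$ is the concatenation of $\cQ$ and the $\cQ_{p}$,
  then $n = c' q_{1} \cdots q_{k}$ and
  $\Size{\cN} \le \omega_{c'}(q_{1}) \cdots \omega_{c'}(q_{k})$.
\end{proof}

\section{Blocks of prime power order}
\label{sec:p}

Put $m(k) = \max \{ d^{2} (k - d) : d = 0, \dots, k \}$. The maximum is
attained at the integer nearest to $2k/3$, and $m(k) \le 4 k^{3} / 27$,
with equality when $3$ divides $k$. The next result is a converse to the
main theorem of~\cite{CS} for blocks of maximum size. Of the lemmas in
Section~\ref{sec:optimal} it uses only Lemma~\ref{lem:generation}.

\begin{theorem}
  \label{thm:p}
  Let $p$ be a prime, and let $k \ge 2$. Then $\bl(p^{k}) = p^{m(k)}$. A
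  brace block containing a group $(G, \cdot)$ of order $p^{k}$ has this
  size if and only if it consists of all the operations
  \begin{equation*}
    (g, h) \mapsto g \cdot h \cdot \alpha(g, h),
    \qquad
    \text{$\alpha \colon G/K \times G/K \to K$ bilinear,}
  \end{equation*}
  for some $K \le Z(G)$ such that $K$ and $G/K$ are elementary abelian,
  and $\Size{G/K} = p^{d}$ with $d^{2} (k - d) = m(k)$.
\end{theorem}

\begin{proof}
  The blocks described have $p^{m(k)}$ operations. Consider now any
  block, in the setting of Subsection~\ref{ss:setting}. Here $P$ is a
  $p$-group, so there is only one equivalence class. We may thus take for
  $N_{0}$ the subgroup corresponding to ``$\cdot$'', and identify it with
  $G$. Put $K = [N_{0}, P]$, of order $p^{k - d}$, and consider the maps
  \begin{align*}
    \cN &\to H^{d}, & N &\mapsto (\pi_{N}(x_{i}))_{i},\\
    H &\to K x_{1} \times \dots \times K x_{d}, & h &\mapsto (h x_{i} h^{-1})_{i}.
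  \end{align*}
  The first is injective, because $H$ and the $x_{i}$ generate $P$ modulo
  $[P, P]$, and hence generate $P$. The second is injective too. Indeed,
  if $h$ centralises the $x_{i}$, then Lemma~\ref{lem:generation} applied
  to $C_{P}(h)$ shows that $h$ is central in $P$, and so $h = 1$. Thus
  \begin{equation*}
    \Size{\cN} \le \Size{H}^{d} \le \Size{K}^{d^{2}} \le p^{m(k)}.
  \end{equation*}

  Suppose that equality holds. Then $0 < d < k$, and both maps are
  bijective. In particular we could not have chosen $x_{d} = 1$, so
  $G / K \cong Q$ needs $d$ generators and is elementary abelian.

  We claim that $K \le Z(P)$. If $d = 1$, then $m(k) = k - 1$ forces
  $k = 2$, so $\Size{K} = p$ and the claim is clear. Let $d \ge 2$. Given
  $i$ and $y \in K$, there is $h \in H$ which conjugates $x_{i}$ to
  $y x_{i}$ and centralises $x_{l}$ for all $l \ne i$. For such an $l$,
  the element $h$ commutes with every $\pi_{N}(x_{l})$, so it is central
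  in $H$. It therefore centralises the $H$-orbit $K x_{l}$ of $x_{l}$,
  and hence the subgroup $\langle K, x_{l} \rangle$, which is normal in
  $G$. It follows that $y = [h, x_{i}]$ also centralises this subgroup.
  Varying $i$, $l$ and $y$, we get $K \le Z(G)$. The elements $h$ just
  considered centralise $K$, so their products realise every element of
  $K x_{1} \times \dots \times K x_{d}$. Hence they generate $H$, and the
  claim follows.

  Each element of $H$ now acts on $G$ as $x \mapsto x \cdot \chi(xK)$,
  for some $\chi \in \Hom(G/K, K)$. Thus $H$ is abelian, and $K$ has
  exponent $p$, since $\chi(x_{1} K)$ is arbitrary. For $N \in \cN$, the
  restriction $f$ of $\pi_{N}$ to $G$ factors through $G / K$, and the
  operation associated with $N$ is $\circ_{f}$. So it has the stated form,
  and by counting, all bilinear maps occur.
\end{proof}

For instance $\bl(8) = 16$. So Koch's block on the quaternion
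group~\cite{KocCC}, known to be maximal under inclusion, has the largest
possible size.

\section{Examples}
\label{sec:examples}

\subsection{Large exponents}

When the exponents in $n$ are large and not too different, bilinear maps
alone are optimal.

\begin{corollary}
  Let $n = \prod p^{n_{p}}$, and put $\mu = \max n_{p}$. Then
  \begin{equation*}
    \prod_{p} p^{m(n_{p})} \le \bl(n) \le \prod_{p} p^{\max\{m(n_{p}),\, \mu n_{p}\}}.
  \end{equation*}
  In particular, $\bl(a^{k}) = a^{m(k)}$ if $a$ is squarefree and
  $k \ge 7$.
\end{corollary}

\begin{proof}
  Direct products of the blocks of Theorem~\ref{thm:p} give the lower
  bound. Take a factorisation as in Theorem~\ref{thm:main}, and fix a
  prime $p$ dividing $n$. Put $d = v_{p}(c)$, and let $e$ be the number of
  $i$ with $q_{i} = p$ and $\omega_{c}(q_{i}) = p^{d^{2}}$. The other
  powers of $p$ among the $q_{i}$ satisfy
  $\omega_{c}(q_{i}) \le q_{i}^{\mu}$. So the powers of $p$ contribute at
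  most $p^{E}$, where $E = m(d + e) + \mu (n_{p} - d - e)$. As $m(k) / k$
  is non-decreasing, $E \le \max\{m(n_{p}), \mu n_{p}\}$. Finally,
  $m(k) \ge 2 (k - 2)^{2} \ge k^{2}$ for $k \ge 7$.
\end{proof}

\subsection{Small exponents}

For small exponents the answer depends on congruences between the primes.

\begin{example}
  If $n$ is squarefree, Theorem~\ref{thm:main} reads
  \begin{equation*}
    \bl(n) = \max_{c \mid n} \prod_{p \mid n / c} \gcd(c, p - 1).
  \end{equation*}
\end{example}

\begin{example}
  \label{ex:2p2}
  Let $p \ge 5$ be a prime. Theorem~\ref{thm:main} gives
  $\bl(2 p^{2}) = p + 1$. This is attained by
  Theorem~\ref{thm:construction}, with
  $G = \F_{p}^{2} \rtimes \{\pm 1\}$ and $A$ dihedral of order $2p$.

  For the blocks~\eqref{eq:CS}, and for those of~\cite[Theorem~6.6]{ST},
  the group $H$ of Subsection~\ref{ss:setting} is abelian. We show that a
  block on $2 p^{2}$ points with $H$ abelian has at most $p$ operations.
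  Identify $G$ with $N_{0}$. The maps $\pi_{N}$ show that
  $\Size{\cN} \le \Size{\Hom(Q, H)}$. The Sylow $p$-subgroup $V$ of $G$
  is characteristic, and contains $K = [G, P]$. If $K = 1$, then $H = 1$.
  If $K = V$, then $\Size{Q} = 2$. The Sylow $2$-subgroup of $H$ is
  faithful on $V$, so it has rank at most $2$, and $\Size{\cN} \le 4$.

  Let $\Size{K} = p$, so that $Q \cong G / K$ is cyclic of order $2p$. If
  $H$ contains an involution $\sigma$, then $\sigma$ inverts $K$, and
  $G = K \rtimes C_{G}(\sigma)$. The group $H$ normalises
  $C_{G}(\sigma)$ and centralises $G / K$, so it embeds in $\Aut(K)$, and
  $\Size{\cN} \le 2$. Otherwise only the Sylow $p$-subgroup of $H$
  contributes to $\Hom(Q, H)$. It centralises $K$ and the cyclic group
  $G / K$, so it has order at most $p$, and $\Size{\cN} \le p$.
\end{example}

\begin{remark}
  On a set of infinite cardinality $\kappa$ the maximum is $2^{\kappa}$.
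  There are no more binary operations than this, and an $\F_{2}$-space
  $V$ of dimension $\kappa$ has $2^{\kappa}$ bilinear forms, which
  by~\eqref{eq:CS} give a block on $V \times \F_{2}$.
\end{remark}

\end{document}
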